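\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\scshape The Space of Hyperbolic Vacua\\ in Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lorentz invariant vacua of a massless scalar in 4D Minkowski space are classified. Up to a classical background, they are labeled by a function from the half line to the Siegel disk $Sp(4,\mathbb R)/U(2)$ obeying an explicit integrability condition. This follows from a spectral representation for the Wightman function of an arbitrary Lorentz invariant state, which contains complementary series modes and a tower of spinning shock waves as well as the principal series. Any such state, Gaussian or not, which is Hadamard at a single point on or outside the light cone of the origin is shown to be a mixture of classically shifted Poincar\'e vacua. Infinitely many other vacua are Hadamard everywhere inside the cone.
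\end{abstract}

\tableofcontents

\section{Introduction}

A massive free field in de Sitter space has a one-complex-parameter family of invariant vacua, exactly one of which has the short distance behavior of flat space \cite{Mottola,Allen}. Minkowski space $M_4$ with a marked origin has the same symmetry group as $dS_3$, and the region $S_4$ outside the light cone of the origin is a stack of $dS_3$ slices \cite{dBS}. Melton, Niewinski, Strominger and Wang \cite{MNSW} used this to build `hyperbolic' vacua of the massless scalar, which preserve the Lorentz group and break translations. They found two one-parameter families, the $\alpha$- and $\tilde\alpha$-vacua, and proposed further examples in which $\alpha$ depends on the conformal weight. They left open the problem of finding all Lorentz invariant vacua.

In this paper we solve that problem. As in the de Sitter literature, a vacuum means an invariant pure Gaussian state. We show that a vacuum is specified by three real numbers, which fix $\langle\Phi\rangle$, and a symmetric complex $2\times2$ matrix $Z(\lambda)$ with $ZZ^\dagger<1$ for each principal series weight $1+i\lambda$, $\lambda>0$. We give the necessary and sufficient condition on $Z$ for the Wightman function to exist. The vacua of \cite{MNSW} correspond to diagonal $Z$. Their weight dependent examples are consistent only when $\alpha$ is even in $\lambda$, and their hyperbolic Rindler vacuum has a logarithmically divergent Wightman function in $S_4$.

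A Bogolyubov ansatz for the principal series modes cannot prove completeness, because a general state need not be built from normalizable modes. We therefore first find the Wightman functions of \emph{all} Lorentz invariant states, pure or mixed, Gaussian or not. The answer is an analog of the K\"all\'en--Lehmann representation which assumes no translation symmetry, positivity of energy or falloff at infinity. Three kinds of non-normalizable modes appear in it: the complementary series, three invariant classical solutions, and one shock wave for each celestial spin $\ell\geq1$. Several ingredients have precedents. Invariant states on a single hyperbolic cosmology were described in \cite{LR}, and the $\alpha$-vacua were derived from group theory in \cite{JMP}. A de Sitter K\"all\'en--Lehmann representation was obtained under analyticity assumptions in \cite{BM}. Complementary series fluctuations are the supercurvature modes of open cosmology \cite{LW}, and our shock waves reduce on $dS_3$ to fields with the discrete tachyonic masses of \cite{BEM}.

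We then ask which of these states have the standard (Hadamard) short distance singularity. Kay and Wald \cite{KW,Kay} showed that boost invariance and the Hadamard condition along an entire bifurcate horizon fix a state on that horizon. We combine a local form of their scaling argument with the spectral representation. The result is that the Hadamard condition at \emph{one} point on or outside the light cone determines the state on all of $M_4$, up to a random classical background. Inside the cone there is no such rigidity.

Our analysis is confined to the free massless scalar in four dimensions. For non-Gaussian states which are nowhere Hadamard on or outside the cone, we determine the possible two point functions but not the higher correlators.

Section 2 fixes notation. In Section 3 we find all solutions of the wave equation which transform in unitary Lorentz representations, and in Section 4 we assemble them into the general Wightman function. The vacua are classified in Section 5 and compared with those of \cite{MNSW} in Section 6. Section 7 treats Hadamard states. Convergence estimates are in the appendix.

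\section{Preliminaries}

We use signature $(-+++)$, and `Lorentz' refers to the connected group. For $X=(t,x_1,x_2,x_3)$ we set
\be
u=t-x_3,\qquad v=t+x_3,\qquad w=x_1+ix_2,\qquad X^2=|w|^2-uv,
\ee
and $X_\pm$ denotes $X$ with $t\to t\mp i0$. Test functions are smooth and compactly supported. We write $\Psi(f)=\int f\Psi$ and $\hat f(k)=\int f e^{ik\cdot X}$.

A state means a regular state on the Weyl algebra of $\Phi$ whose two point function $W(f,h)=\langle\Phi(f)^\dagger\Phi(h)\rangle$ exists as a distribution. In the Poincar\'e vacuum this is
\be\label{G}
G(f,f)=\int\frac{d^3k}{(2\pi)^3\,2k^0}\,|\hat f(-k)|^2 .
\ee
An \emph{invariant form} is a Lorentz invariant distribution on $M_4\times M_4$ which solves the wave equation in each argument and obeys $W(f,f)\ge0$. Its transpose $W^T(f,h)=W(\bar h,\bar f)$ is again an invariant form. An invariant form is the Wightman function of some invariant state, which can be taken to be Gaussian, exactly when it has the canonical commutator
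\be\label{ccr}
W-W^T=G-G^T .
\ee

Let $q$ be a future null vector and $\epsilon$ a positive helicity polarization for it, with $\epsilon\cdot\bar\epsilon=2$. The Lorentz group acts on functions of weight $\Delta$ and spin $J$,
\be
F(sq,e^{i\vartheta}\epsilon+cq)=s^{-\Delta}e^{iJ\vartheta}F(q,\epsilon),\qquad s>0,
\ee
which are determined by their values on the sphere $q^0=1$. For $J=0$ let $F_l$ be the part of $F$ with angular momentum $l$. The unitary irreducible representations are as follows \cite{Knapp}.
\begin{itemize}
\item The principal series has $\Delta=1+i\lambda$ with $\lambda\in\mathbb R$, $J\in\mathbb Z$ and $\|F\|^2=\int\frac{d\Omega}{4\pi}|F|^2$. The only equivalences are $(\Delta,J)\simeq(2-\Delta,-J)$.
\item The complementary series has $0<\Delta<1$, $J=0$ and
\be\label{cnorm}
\|F\|^2=\sum_l\frac{(2-\Delta)_l}{(\Delta)_l}\int\frac{d\Omega}{4\pi}|F_l|^2,
\ee
where $(x)_l=\Gamma(x+l)/\Gamma(x)$.
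\item The trivial representation.
\end{itemize}
The nontrivial $J=0$ representations are labeled by the $dS_3$ mass $m^2=\Delta(2-\Delta)\in(0,\infty)$, where we take $\lambda\geq0$. The shadow transform $S$ maps weight $2-\Delta$ to weight $\Delta$, and multiplies $F_l$ by $(\Delta)_l/(2-\Delta)_l$. Each $J=0$ representation has an invariant antiunitary conjugation, given by $F^\star=S\bar F$ in the principal series and $F^\star=\bar F$ in the complementary series.

For $0<\Re\Delta<2$ the conformal primary wave functions and their shadows are \cite{PS}
\begin{align}
\phi^{\Delta,\pm}_q(X)&=\int_0^\infty d\omega\,\omega^{\Delta-1}e^{\pm i\omega q\cdot X}=\frac{(\mp i)^\Delta\,\Gamma(\Delta)}{(-q\cdot X_\pm)^\Delta},\label{phi}\\
\tilde\phi^{\Delta,\pm}_q(X)&=(S\phi^{2-\Delta,\pm})_q(X)=\frac{\Gamma(2-\Delta)}{\Gamma(\Delta)}\,(X_\pm^2)^{\Delta-1}\phi_q^{\Delta,\pm}(X).\label{shadow}
\end{align}
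For $\Delta=1+i\lambda$ it is convenient to form doublets $e^\pm=(e_1^\pm,e_2^\pm)$ with
\be\label{e}
e_1^\pm=\frac{\phi^{\Delta,\pm}+\tilde\phi^{\Delta,\pm}}{\sqrt2},\qquad
e_2^\pm=\frac{\phi^{\Delta,\pm}-\tilde\phi^{\Delta,\pm}}{i\sqrt2},\qquad
e^\pm(f)^\star=e^\mp(\bar f).
\ee
The Plancherel formula in $\ln\omega$ then turns \eqref{G} into
\be\label{GM}
G(f,f)=\frac1{8\pi^3}\int_0^\infty d\lambda\,\|e^-(f)\|^2 .
\ee

\section{Unitary multiplets}

In this section we list the solutions of the wave equation from which an invariant state can be built. A \emph{multiplet} is a continuous Lorentz covariant linear map $f\mapsto\Psi(f)$ from test functions to a unitary irreducible representation, with $\Psi(\Box f)=0$. Besides \eqref{phi} and \eqref{shadow}, examples are the shock waves
\be\label{chi}
\chi^\ell_{q,\epsilon}(X)=(\epsilon\cdot X)^\ell\,\delta(q\cdot X),\qquad \ell=1,2,\dots,
\ee
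which have $(\Delta,J)=(1,\ell)$, and the real invariant solutions $\beta_a$ defined by
\be
\beta_1=1,\qquad \beta_2\pm i\beta_3=\frac1{X_\pm^2}.
\ee
Distributional primaries have been considered before in \cite{PP}. Here we need the complete list.

\emph{The space of multiplets is four dimensional for every $m^2>0$. It is spanned by $\chi^\ell$ for $(\Delta,J)=(1,\ell)$, and by the three $\beta_a$ for the trivial representation. All other representations have no multiplets.}

To see this, first take the representation to be nontrivial. Rotation generators acting on $\Psi(f)$ can be moved onto $f$, and the norms of Section 2 dominate the $L^2$ norm. So $\Psi(f)$ is smooth on the sphere, with continuous dependence on $f$. We may therefore evaluate it at $q=(1,0,0,1)$, $\epsilon=(0,1,i,0)$. This gives a distribution $\psi(X)$ which determines $\Psi$ by covariance. It obeys
\be\label{prim}
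\begin{gathered}
(\p_w\p_{\bar w}-\p_u\p_v)\psi=0,\qquad L\psi=\bar L\psi=0,\\
(u\p_u-v\p_v)\psi=-\Delta\psi,\qquad (w\p_w-\bar w\p_{\bar w})\psi=J\psi,
\end{gathered}
\ee
where $L=u\p_{\bar w}+w\p_v$ and $\bar L$ generate the null rotations fixing $q$.

Suppose $J\neq0$. Up to equivalence we may take $J>0$. The identity
\be
w\bar L-\bar wL=u\,(w\p_w-\bar w\p_{\bar w})
\ee
gives $u\psi=0$, so $\psi=\delta(u)h(v,w)$. The coefficients of $\delta'(u)$ and $\delta(u)$ in the wave equation show that $h$ is independent of $v$ and harmonic on the whole $w$ plane. Hence $h\propto w^J$, and the boost equation forces $\Delta=1$. This is \eqref{chi}.

Now let $J=0$. The map $X\mapsto(u,X^2)$ is a submersion of $S_4$ onto $\mathbb R\times\mathbb R_+$. Its fibers are planes for $u\neq0$ and cylinders for $u=0$, so they are connected. Their tangent spaces are spanned by the null rotations and the rotation in \eqref{prim}. On $S_4$, $\psi$ is therefore a distribution in $u$ and $X^2$ alone, homogeneous of degree $-\Delta$ in $u$. Since $(u\mp i0)^{-\Delta}$ is a basis of such homogeneous distributions,
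\be\label{R}
\Psi_q(X)=R_+(X^2)\,\phi_q^{\Delta,+}(X)+R_-(X^2)\,\phi_q^{\Delta,-}(X)\qquad\text{on }S_4 .
\ee
The wave equation becomes $\sigma R_\pm''(\sigma)+(2-\Delta)R_\pm'(\sigma)=0$. Each $R_\pm$ is thus a combination of $1$ and $\sigma^{\Delta-1}$, with the latter replaced by $\ln\sigma$ at $\Delta=1$. By \eqref{shadow} all four solutions extend to multiplets on $M_4$. They span the two subspaces
\be\label{N}
\mathcal N^\pm=\operatorname{span}\Big\{\phi^{\Delta,\pm},\ \frac{\phi^{\Delta,\pm}-\tilde\phi^{\Delta,\pm}}{\Delta-1}\Big\},
\ee
where a limit is understood at $\Delta=1$. The extension is unique. Indeed, a solution which vanishes on $S_4$ has Cauchy data supported at the origin, so it equals $p(\p)\beta_3$ for a polynomial $p$. Its Lorentz transforms span a finite dimensional space, which is impossible for a nonzero multiplet in an infinite dimensional irreducible representation.

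In the trivial representation the restriction to $S_4$ is a function of $X^2$, and hence a combination of $\beta_1$ and $\beta_2$. The remainder is an invariant $p(\p)\beta_3$. Invariance makes $p(ik)$ constant on the forward null cone, and therefore on the whole null cone, so the remainder is a multiple of $\beta_3$. This completes the list.

We will use a real basis of $J=0$ multiplets. Define
\be
A^\Delta=\Delta\,(\phi^{\Delta,+}+\phi^{\Delta,-}),\qquad B^\Delta=i\sqrt\Delta\,(\phi^{\Delta,+}-\phi^{\Delta,-}),
\ee
with shadows $\tilde A^\Delta=SA^{2-\Delta}$ and $\tilde B^\Delta=SB^{2-\Delta}$, and set
\be\label{basis}
(\varphi_1,\dots,\varphi_4)=\Big(A+\tilde A,\ \frac{A-\tilde A}{\Delta-1},\ B+\tilde B,\ \frac{B-\tilde B}{\Delta-1}\Big).
\ee
The factors of $\Delta$ are chosen to simplify the convergence condition at $m^2=0$. This basis is continuous in $m^2$ and obeys $\varphi_i(f)^\star=\varphi_i(\bar f)$. The antilinear map which fixes the $\varphi_i$ exchanges $\mathcal N^+$ and $\mathcal N^-$.

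For rotation invariant $f$ the $\varphi_i(f)$ are constant on the sphere. They are the integrals of $\hat f(\omega q)$ against four independent combinations of $\Theta(\pm\omega)|\omega|^{\Delta-1}$ and $\Theta(\pm\omega)|\omega|^{1-\Delta}$, with logarithms at $\Delta=1$. As $f$ varies they therefore fill out $\mathbb C^4$.

\section{Invariant Wightman functions}

In this section we derive the spectral representation. Repeated indices $i,j,a,b$ are summed.

\emph{The invariant forms are precisely
\be\label{KL}
\begin{split}
W(f,h)={}&\int_{(0,\infty)} d\mu_{ij}(m^2)\,\langle\varphi_i(f),\varphi_j(h)\rangle\\
&+\sum_{\ell\geq1}c_\ell\,\langle\chi^\ell(f),\chi^\ell(h)\rangle+C_{ab}\,\overline{\beta_a(f)}\,\beta_b(h).
\end{split}
\ee
Here $\mu$ is a positive semidefinite hermitian $4\times4$ matrix of measures, $c_\ell\geq0$, $C$ is a positive semidefinite hermitian $3\times 3$ matrix, and
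\be\label{growth}
\int_{(0,\infty)}\frac{d\tr\mu}{(1+m^2)^N}<\infty\ \text{ for some }N,\qquad \lim_{\ell\to\infty}c_\ell^{1/\ell}=0 .
\ee
The data $(\mu,c,C)$ are uniquely determined by $W$. The form is the Wightman function of an invariant state if and only if
\be\label{real}
\Im\mu=\Im\mu_P,\qquad \Im C=0,
\ee
where $\mu_P$ is the measure obtained by writing \eqref{GM} in the basis \eqref{basis}.}

Given $W$, complete the test functions modulo null vectors to a Hilbert space $\mathcal K$, so that $W(f,h)=\langle K(f),K(h)\rangle$. The map $K$ is continuous and has dense range, and $\mathcal K$ carries a continuous unitary representation of the Lorentz group. This group is of type I, so
\be
\mathcal K=\int^\oplus d\nu(r)\ \mathcal H_r\otimes\mathcal M_r ,
\ee
where $r$ runs over the irreducible representations $\mathcal H_r$ and $\mathcal M_r$ is a multiplicity space.

We now use the Gelfand--Kostyuchenko theorem, in the form given in Section 1 of \cite{Bernstein}. It states that a continuous covariant map from a nuclear space, such as our test functions, into a direct integral of unitary representations is given almost everywhere by continuous covariant maps $K_r$ into the fibers. Testing on a countable dense set shows that $K_r(\Box f)=0$ for almost every $r$. The contraction of $K_r$ with any vector of $\mathcal M_r$ is then a multiplet. By Section 3, for $J=0$,
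\be\label{Kr}
K_r=\varphi_i\otimes\eta_i,\qquad \eta_i\in\mathcal M_r .
\ee
The same holds with $\chi^\ell$ or $\beta_a$ in the corresponding representations, and $K_r=0$ in all others. The $\eta_i$ depend measurably on $r$, since locally in $m^2$ they can be solved for using four rotation invariant test functions. Setting
\be
M_{ij}=\langle\eta_i,\eta_j\rangle,\qquad d\mu=M\,d\nu,
\ee
and defining $c_\ell$ and $C$ likewise, we obtain \eqref{KL}. Appendix A shows that \eqref{KL} is a distribution exactly when \eqref{growth} holds. Because $K$ has dense range, the $\eta_i$ span $\mathcal M_r$ almost everywhere, and so
\be\label{mult}
\mathcal M_r\simeq\mathbb C^4/\ker M .
\ee

For uniqueness, note that any data representing $W$ embed $\mathcal K$ covariantly in a direct integral. The projection onto a Borel set of irreducible representations commutes with every intertwiner. The part of \eqref{KL} coming from that set therefore depends only on $W$. This fixes $c_\ell$ and $C$, and it fixes $M_{ij}\langle\varphi_i(f),\varphi_j(h)\rangle$ almost everywhere, relative to any dominating measure. Rotation invariant $f$ and $h$ then fix $M$.

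It remains to impose \eqref{ccr}. Since the $\varphi_i$ and $\beta_a$ are real, transposition sends $\mu\to\mu^T$ and $C\to C^T$. The complex conjugate of $\chi^\ell$ is a multiplet in $(1,-\ell)\simeq(1,\ell)$, where there is only one multiplet. So transposition multiplies the $\ell$th shock wave term by a positive constant, which equals one because transposition is an involution. Applying uniqueness to $W+G^T=W^T+G$ gives \eqref{real}.

Thus the commutator constrains only the part of $\mu$ which lies in the principal series and has a density in $\lambda$. All remaining terms are real and symmetric, and describe classical noise. For example, consider points spanning a spacelike plane, with $X^2=\rho^2$, $Y^2=\rho'^2$ and $X\cdot Y=\rho\rho'\cos\vartheta$. Two points of the sphere contribute to the $\ell$th shock wave term, whose kernel is
\be
\frac{(\rho\rho')^{\ell-1}}{2\pi}\,\frac{\cos\ell\vartheta}{\sin\vartheta}.
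\ee
On a $dS_3$ slice this has $m^2=1-\ell^2$. The kernel vanishes if either point is inside the light cone. Adding it to $G$ gives an invariant mixed state which agrees with the Poincar\'e vacuum throughout the interior of the cone.

\section{$Z$-vacua}

We now pick out the pure Gaussian states. Let $Z(\lambda)$, $\lambda>0$, be a measurable function, defined almost everywhere, with values in the Siegel disk
\be
\{Z\in\mathbb C^{2\times2}:\ Z=Z^T,\ ZZ^\dagger<1\}\simeq Sp(4,\mathbb R)/U(2),
\ee
and let $Q=(1-ZZ^\dagger)^{-1}$.

\emph{The Lorentz invariant vacua are in one-to-one correspondence with pairs $(\xi,Z)$, where $\xi\in\mathbb R^3$ and
\be\label{Zcond}
\int_0^\infty d\lambda\,\frac{Q_{11}+\lambda^2Q_{22}}{(1+\lambda)^N}<\infty\quad\text{for some }N.
\ee
The one point function is $\xi_a\beta_a$, and the connected two point function is
\be\label{WZ}
W_Z(f,f)=\frac1{8\pi^3}\int_0^\infty d\lambda\,\big\|Q^{1/2}\big(e^-(f)-Z\,e^+(f)\big)\big\|^2 .
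\ee
Distinct vacua give unitarily inequivalent representations.}

The one point function is an invariant solution, so by Section 3 it equals $\xi_a\beta_a$. The connected two point function $W$ is an invariant form obeying \eqref{ccr}. To test purity, complete the test functions in the inner product $W+W^T$, and define an operator $P$ on the completion by
\be
W(f,h)=(W+W^T)(f,Ph).
\ee
A Gaussian state is pure if and only if $P$ is a projection \cite{MV,DG}.

By \eqref{mult}, applied to $W+W^T$, the operator $P$ acts in each fiber as the matrix which represents $M$ relative to $M+M^T$. Wherever $M$ is real and nonzero this gives $P=\frac12$. Purity therefore excludes the complementary series, any part of $\mu$ singular with respect to $d\lambda$, and likewise the $c_\ell$ and $C$.

What remains is a density with respect to $d\lambda/8\pi^3$. In the basis $(e^-,e^+)$ it is a nonnegative hermitian form $M(x^-,x^+)$ on $\mathbb C^2\oplus\mathbb C^2$. By \eqref{e} and \eqref{GM}, the commutator condition reads
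\be\label{Mccr}
M(x^-,x^+)-M(\bar x^+,\bar x^-)=|x^-|^2-|x^+|^2 ,
\ee
where the second term on the left is the transposed form. The right side is nondegenerate, so $M+M^T$ has rank four. The eigenspaces of $P$ with eigenvalues $0$ and $1$ are the kernels of $M$ and $M^T$, which have equal dimension. Hence $P$ is a projection exactly when $M$ has rank two.

Write such a form as $M=|Dx^--Ex^+|^2$, with $2\times2$ matrices $D$ and $E$. Then \eqref{Mccr} is equivalent to
\be
D^\dagger D-E^T\bar E=1,\qquad D^\dagger E=E^T\bar D .
\ee
The first equation makes $D$ invertible. With $Z=D^{-1}E$ and $Q=D^\dagger D$ the equations become
\be
Q-Z^T\bar Q\bar Z=1,\qquad QZ=Z^T\bar Q .
\ee
Together they give $Q(1-Z\bar Z)=1$, and then
\be
Z^T=QZ\bar Q^{-1}=QZ(1-\bar ZZ)=Z .
\ee
So $Q=(1-ZZ^\dagger)^{-1}$, whose positivity is the condition $ZZ^\dagger<1$. Conversely every $Z$ in the Siegel disk solves these equations. Since $\ker M$ is the graph $x^-=Zx^+$, different $Z$ give different forms. This establishes \eqref{WZ}.

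The diagonal blocks of $M$ are $Q$ and $Z^\dagger QZ=\bar Q-1$. The bases $(e_1^\pm,e_2^\pm/\lambda)$ and $(\varphi_i)$ are related by a matrix which is continuous and invertible down to $\lambda=0$, and which is polynomially bounded at infinity together with its inverse. Thus \eqref{growth} becomes \eqref{Zcond}.

Finally, suppose one vacuum is a vector in the Fock space of another. By irreducibility its ray is Lorentz invariant, and so is the vector, because the Lorentz group has no nontrivial characters. The one-particle space contains only principal series representations, so its matrix elements vanish at infinity on the group \cite{HM}. The same then holds for its tensor powers. The only invariant ray is therefore the Fock vacuum, and the two states coincide.

\section{Special vacua}

Here we locate the examples of \cite{MNSW} among the $Z$-vacua. Let $\mathcal E^\pm$ be the symplectic products of $\Phi$ with $e^\pm$. In this notation, \eqref{WZ} with $\xi=0$ describes the state annihilated by $\mathcal E^--Z\mathcal E^+$.

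The $\alpha$- and $\tilde\alpha$-vacua are annihilated by the modes with wave functions $\phi^--e^\alpha\phi^+$ and $\phi^--e^{\tilde\alpha}\tilde\phi^+$ respectively, for all real $\lambda$. Combining the condition at $\lambda$ with the shadow of the condition at $-\lambda$ gives
\be
Z_\alpha=e^\alpha\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
Z_{\tilde\alpha}=e^{\tilde\alpha}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\ee
These are two curves of constant functions, whereas the general vacuum depends on three complex functions of $\lambda$. A dilation by $e^s$ conjugates $Z(\lambda)$ by a rotation through the angle $s\lambda$. So $W_Z$ is scale invariant exactly when $Z(\lambda)$ is proportional to the identity.

The weight dependent vacua of \cite{MNSW} use $\phi^--z(\lambda)\phi^+$ with $z=e^{\alpha_0+\alpha_1\lambda}$. Imposed for both signs of $\lambda$, this gives
\be
Z=\frac{z(\lambda)+z(-\lambda)}2\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{z(\lambda)-z(-\lambda)}2\begin{pmatrix}0&i\\-i&0\end{pmatrix},
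\ee
which is symmetric only for even $z$. Otherwise the proposed annihilation operators have a nonzero c-number commutator, and no state is annihilated by all of them. The exponent should therefore be read as $\alpha_0+\alpha_1|\lambda|$.

With this reading the hyperbolic Rindler vacuum, which uplifts the $dS_3$ vacuum without particle production \cite{BMS}, has
\be
Z_H=-e^{-\pi\lambda}\,\mathbf 1,\qquad Q=\frac{\mathbf 1}{1-e^{-2\pi\lambda}} .
\ee
This violates \eqref{Zcond} at $\lambda=0$. Since $\phi^{1,+}+\phi^{1,-}=2\pi\delta(q\cdot X)$, the divergent part of \eqref{WZ} is
\be
\frac1{2\pi^2}\int_0\frac{d\lambda}\lambda\int\frac{d\Omega}{4\pi}\,\Big|\int d^4X\,f(X)\,\delta(q\cdot X)\Big|^2 .
\ee
The Wightman function exists inside the light cone, but it does not exist as a distribution on $S_4$.

\section{Hadamard states}

A state is Hadamard at $X_0$ if $W-G$ is smooth near $(X_0,X_0)$. In this section we show that a single such point on or outside the cone nearly determines an invariant state. Only continuity is needed.

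\emph{Consider any Lorentz invariant state, not necessarily pure or Gaussian. Suppose that $W-G$ is continuous near $(X_0,X_0)$ for one point with $X_0^2\geq0$. Then for all real $f$
\be\label{rigid}
\langle e^{i\Phi(f)}\rangle=e^{-G(f,f)/2}\int dp(\xi)\,e^{i\xi_a\beta_a(f)},
\ee
where $p$ is a probability measure on $\mathbb R^3$ with finite second moments. If $X_0^2=0$, then $\xi_2=\xi_3=0$ almost surely and the state is Poincar\'e invariant.}

Every neighborhood of $X_0$ meets $S_4$. After moving the point and choosing a frame, we may assume that $W-G$ is continuous when both arguments are near $u=v=0$ and have $w$ in a closed disk not containing $0$.

We first construct operators which almost annihilate the state. Let $b(w)$ be a test function on this disk, and define the Schwartz function $H$ by
\be
H'(u)=\int_0^\infty d\omega\,e^{-(\ln\omega)^2}e^{i\omega u}.
\ee
Let $\theta\geq 0$ and $\gamma$ be bump functions supported in $[-1,1]$, with $\int\theta=1$ and $\gamma=1$ near $0$. Set
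\be
f_n=\frac1{\varepsilon_n}\,\theta\Big(\frac v{\varepsilon_n}\Big)\,H_n'(u)\,b(w),\qquad H_n(u)=H(u)\,\gamma\Big(\frac un\Big),
\ee
with $0<\varepsilon_n\leq n^{-2}$. For large $n$ these functions are supported in $S_4$. The Fourier transform of the factor depending on $v$ is bounded by one. Writing \eqref{G} in light cone momenta, we therefore find
\be
G(f_n,f_n)\leq\text{const}\int d^2w\,|b|^2\int_0^\infty d\omega\,\omega\,\Big|\int du\,e^{i\omega u}H_n(u)\Big|^2 .
\ee
This tends to zero for any choice of the $\varepsilon_n$, because $H_n\to H$ in Schwartz space and $\int e^{i\omega u}H\,du=0$ for $\omega>0$.

Next let $s=W-G$. Following \cite{KW}, we use a boost to bring the support of $f_n$ close to $u=v=0$. For small $\varepsilon_n$, invariance gives
\be
\begin{split}
s(f_n,f_n)=\int d^4X\,d^4X'\ &\theta(v)\,\overline{H_n'(u)\,b(w)}\ \theta(v')\,H_n'(u')\,b(w')\\
&\times s\big(\sqrt{\varepsilon_n}\,u,\sqrt{\varepsilon_n}\,v,w;\sqrt{\varepsilon_n}\,u',\sqrt{\varepsilon_n}\,v',w'\big).
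\end{split}
\ee
At fixed $n$ this vanishes as $\varepsilon_n\to0$, since $s$ is continuous and $\int H_n'=0$. We can thus choose the $\varepsilon_n$ so that $W(f_n,f_n)\to0$.

We now apply the spectral representation. Since $W(f_n,f_n)=\int d\nu\,\|K_r(f_n)\|^2$, there is a subsequence along which $K_r(f_n)\to0$ for almost every $r$. Discarding a null set, we may arrange this for each $b$ in a countable dense family. For the remaining $r$, every multiplet $\Psi$ obtained by contracting $K_r$ with a vector of $\mathcal M_r$ has $\Psi(f_n)\to0$ in $L^2$ of the sphere.

The limit of $\Psi(f_n)$ can also be computed directly. In the usual stereographic coordinate $z$,
\be
-q\cdot X=u+|z|^2v-2\Re(\bar zw),\qquad \epsilon\cdot X=w-zv .
\ee
Take $\Psi$ of the form \eqref{R}. On the support of $f_n$ we have $|uv|\leq1/n$. So $H_n'(u)R_\pm(|w|^2-uv)$ converges to $H'(u)R_\pm(|w|^2)$ as a Schwartz function of $u$, uniformly in $v$ and $w$. The $\phi^{\Delta,\pm}$ are tempered distributions in $u$, translated by a bounded amount. It follows that $\Psi(f_n)$ converges locally uniformly in $z$, and the same argument applies to $\chi^\ell$. At $z=0$, \eqref{phi} and \eqref{chi} give
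\be\label{lim}
\begin{split}
\Psi(f_n)&\to\pi^{3/2}e^{\Delta^2/4}\int d^2w\,b(w)\,R_+(|w|^2),\\
\chi^\ell(f_n)&\to\tfrac12H'(0)\int d^2w\,b(w)\,w^\ell .
\end{split}
\ee
For a multiplet which occurs in $K_r$, the limit must vanish for every $b$ in our family.

Since $H'(0)>0$, we conclude that all $c_\ell=0$. We also conclude that $R_+$ vanishes on an interval, and hence identically, so that $\Psi\in\mathcal N^-$. By \eqref{Kr}, the multiplets $M_{ij}\varphi_j$ then lie in $\mathcal N^-$. By \eqref{GM}, the same is true of the density $M_P$ of $\mu_P$, where we take $\nu$ to dominate both measures. But $M-M_P$ is real by \eqref{real}, and a real multiplet in $\mathcal N^-$ also lies in $\mathcal N^+$. As $\mathcal N^+\cap\mathcal N^-=0$, we obtain $\mu=\mu_P$ and
\be\label{WG}
W(f,h)=G(f,h)+C_{ab}\,\overline{\beta_a(f)}\,\beta_b(h).
\ee

It remains to find the higher correlators. From here on all test functions are real. No nonzero combination of the $\beta_a$ is continuous in the norm $G(f,f)^{1/2}$, since it would define an invariant one-particle state. Any $f$ is therefore the limit in this norm of functions $h_n$ with $\beta_a(h_n)=0$. Let $\Omega$ be the cyclic vector of the GNS representation. By \eqref{WG},
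\be
\big\|(e^{i\Phi(h_n-h_k)}-1)\Omega\big\|^2\leq G(h_n-h_k,h_n-h_k),
\ee
and the phases in the Weyl relations are continuous in the same norm. So $e^{i\Phi(f-h_n)}$ and its adjoint converge strongly. The limit is a unitary $V(f)$ which is independent of the sequence, commutes with every Weyl operator, and obeys
\be
V(f+h)=V(f)V(h),\qquad \|(V(f)-1)\Omega\|^2\leq C_{ab}\,\beta_a(f)\beta_b(f).
\ee
By Stone's theorem $V(f)=e^{i\xi_a\beta_a(f)}$, where the $\xi_a$ are commuting self-adjoint operators with finite second moments in $\Omega$.

The field $\Phi_0=\Phi-\xi_a\beta_a$ has $e^{i\Phi_0(f)}=\lim e^{i\Phi(h_n)}$. It therefore obeys the Weyl relations and has two point function $G$. A state whose two point function is that of a pure Gaussian state equals that state \cite{Kay}, so $\Omega$ is the Poincar\'e vacuum for $\Phi_0$. For a spectral projection $\Pi$ of $\xi$, the functional $\langle\Omega|\Pi\,\cdot\,|\Omega\rangle$ on the algebra of $\Phi_0$ is positive and dominated by this pure state, and is hence proportional to it. Thus $\xi$ is independent of $\Phi_0$, which is \eqref{rigid}.

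If $X_0^2=0$, no nonzero combination of $\beta_2$ and $\beta_3$ is continuous near $X_0$. Continuity of the last term of \eqref{WG} then leaves only $C_{11}$. This completes the proof.

The converse also holds, in that every state \eqref{rigid} is Hadamard off the cone. Moreover the hypothesis $X_0^2\geq0$ cannot be dropped. Let $Z$ be any continuous function with compact support in $(0,\infty)$. Then $W_Z-G$ is an integral over a compact range of $\lambda$ of products of the wave functions \eqref{phi} and \eqref{shadow}, which are smooth in $X$, $q$ and $\lambda$ for $X^2<0$. Hence $W_Z-G$ is smooth whenever both points are timelike separated from the origin. This gives an infinite dimensional family of inequivalent vacua which are Hadamard throughout the interior of the cone and, unlike the $\alpha$-vacua, have no antipodal singularity there. For $Z\neq0$, none of them is Hadamard at any point on or outside the cone.

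\appendix
\section{Convergence of the Spectral Representation}

Here we prove that \eqref{KL} defines a distribution if and only if \eqref{growth} holds. On the diagonal every term of \eqref{KL} is nonnegative, so the terms can be treated separately. Let $\mathcal G_{ij}(f)=\langle\varphi_i(f),\varphi_j(f)\rangle$. Recall that a distribution obeys $W(f,f)\leq\text{const}\,\|f\|_{C^N}^2$ for $f$ supported in a fixed compact set, where $N$ may depend on the set.

\paragraph{Bounded $m^2$.} For $m^2>0$, $\mathcal G(f)$ is continuous in $m^2$ and locally bounded in terms of finitely many derivatives of $f$. This extends to $m^2=0$. As $\Delta\to0$, \eqref{phi} and \eqref{shadow} give
\be
\begin{aligned}
A(f)&=2\beta_1(f)+O(\Delta),&\qquad B(f)&=\sqrt\Delta\,\big[\pi F_f+O(\Delta)\big],\\
\tilde A(f)&=4\beta_2(f)+O(\Delta),&\qquad \tilde B(f)&=-2\sqrt2\,\beta_3(f)+O(\Delta),
\end{aligned}
\ee
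as smooth functions on the sphere, where $F_f(q)=\int f\operatorname{sgn}(-q\cdot X)$. For $l\geq1$, $\Delta$ times the weight in \eqref{cnorm} is bounded by $l(l+1)$ and tends to this value. Therefore, for constants $y_i$,
\be
\begin{split}
\|(y_1A+y_2B+y_3\tilde A+y_4\tilde B)(f)\|^2\to{}&\big|(2y_1\beta_1+4y_3\beta_2-2\sqrt2\,y_4\beta_3)(f)\big|^2\\
&+\pi^2|y_2|^2\int\frac{d\Omega}{4\pi}|\nabla F_f|^2 .
\end{split}
\ee
The limit vanishes for all $f$ only if $y=0$, and the change of basis \eqref{basis} is invertible at $\Delta=0$.

Thus $\mathcal G(f)$ is continuous on $[0,m_0^2]$, and at each point of this interval the matrices $\mathcal G(f)$ have no common null vector. By compactness there are finitely many $f$ with $\sum_f\mathcal G(f)\geq1$ throughout the interval. Finiteness of $\tr\mu$ on $(0,m_0^2]$ is therefore both necessary and sufficient for this part of \eqref{KL}.

\paragraph{Large $m^2$.} The function $\omega\hat f(\pm\omega q)$ is a Schwartz function of $\ln\omega$, uniformly on the sphere. So $\mathcal G(f)$ decays faster than any power of $\lambda$, with bounds given by derivatives of $f$. This proves sufficiency.

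For necessity we smear the field along the worldline $\vec x=0$ with one of the four functions
\be
g(t)=\Theta(t)\,\theta(\ln t)\,t^{\pm i\Lambda},\qquad g(t)=\Theta(-t)\,\theta(\ln|t|)\,|t|^{\pm i\Lambda},
\ee
with $\theta$ as in Section 7. By Kirchhoff's formula this is a smooth smearing of the Cauchy data at $t=0$. On solutions it therefore agrees with smearing against a rotation invariant test function $f$, whose support is fixed and whose derivatives grow polynomially in $\Lambda$.

For $g=\Theta(t)\theta(\ln t)t^{i\Lambda}$, \eqref{phi} gives
\be
\phi^{1+i\lambda,\pm}(f)=\mp i\,e^{\pm\pi\lambda/2}\,\Gamma(1+i\lambda)\int ds\,\theta(s)\,e^{i(\Lambda-\lambda)s},
\ee
and the shadows are obtained by $\lambda\to-\lambda$. Take $\lambda\in[\Lambda,\Lambda+1]$ and $\Lambda$ large. Using $|\Gamma(1+i\lambda)|^2=\pi\lambda/\sinh\pi\lambda$, we see that $|\phi^{+}(f)|\geq\text{const}\sqrt\Lambda$, while the other three wave functions give values tending to zero. The other three choices of $g$ similarly single out $\tilde\phi^-$, $\phi^-$ and $\tilde\phi^+$.

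Hence the four Gram matrices sum to at least the identity in the basis $(\phi^\pm,\tilde\phi^\pm)$. This basis is related to \eqref{basis} with polynomial bounds in both directions. Since $W(f,f)$ grows at most polynomially in $\Lambda$, so does the mass of $\tr\mu$ on $[\Lambda,\Lambda+1]$. This gives the first condition in \eqref{growth}.

\paragraph{Shock waves.} On the plane $q\cdot X=0$ we have $|\epsilon\cdot X|^2=X^2$. So for $f$ supported in a fixed compact set,
\be\label{shockbound}
|\chi^\ell(f)|\leq\text{const}\cdot a^\ell\sup|f|
\ee
with $a$ independent of $\ell$. This proves sufficiency.

For necessity let $f_\ell=f_0\bar w^\ell$, where $f_0\geq0$ is a test function which is nonzero at a point with $u=0$ and $|w|>1$. At $q=(1,0,0,1)$, $\chi^\ell(f_\ell)$ is bounded below independently of $\ell$. Applying \eqref{shockbound} to the rotation derivatives of $f_\ell$ shows that the Lipschitz constant of $|\chi^\ell(f_\ell)|$ on the sphere grows at most exponentially in $\ell$. Hence there is a fixed $\kappa$ with
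\be
\|\chi^\ell(f_\ell)\|\geq\text{const}\cdot\kappa^{-\ell},\qquad \|f_\ell\|_{C^N}\leq\text{const}(N)\,\kappa^\ell\quad\text{for every }N .
\ee
Replacing $f_\ell(X)$ by $f_\ell(X/s)$ multiplies $\chi^\ell(f_\ell)$ by $s^{\ell+3}$. The distributional bound on $W$ then gives
\be
c_\ell\,s^{2\ell}\kappa^{-2\ell}\leq\text{const}(s)\,\kappa^{2\ell}.
\ee
Thus $\limsup c_\ell^{1/\ell}\leq\kappa^4/s^2$ for every $s>0$, which is the second condition in \eqref{growth}.

\end{document}
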